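\documentclass{article}

\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}

\newenvironment{proof}{\noindent\textbf{Proof.} }{\hfill$\blacksquare$\bigskip}

\newcommand{\cut}{\operatorname{in}}

\begin{document}

\title{Simpler Faster FAST
\\ (Feedback Arc Set in Tournaments)}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
We show that Dijkstra's algorithm, run on the subsets of the vertices
of a tournament, finds a feedback arc set of size $k$ in time
$2^{O(\sqrt{k})}n^{O(1)}$. The analysis consists of one exchange
argument and one geometric series.
\end{abstract}

\section{Introduction}

Orienting each edge of a complete graph gives a {\em tournament}. A
set of arcs that meets all directed cycles is a {\em feedback arc
set}. The input to the $k$-FAST problem is an $n$-vertex tournament
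and an integer $k$, and the task is to output a feedback arc set with
at most $k$ arcs or to report that there is none. The problem is
NP-hard~\cite{ACN,Alon}. Alon, Lokshtanov and Saurabh~\cite{ALS}
solved it in time $k^{O(\sqrt{k})} + n^{O(1)}$. Feige~\cite{Feige},
and independently Karpinski and Schudy~\cite{KS}, improved this to
$2^{O(\sqrt{k})}n^{O(1)}$. We give a short and self-contained proof of
their result.

\begin{thm}
\label{thm:main} $k$-FAST can be solved deterministically in time
$e^{4\sqrt{k}}n^{O(1)}$.
\end{thm}

The proofs in~\cite{Feige,KS} use degrees to confine most vertices to
short ranges of locations, and show that there are few exceptions. The
simplest earlier proof that we know, and the closest to ours, is due
to Fomin and Pilipczuk~\cite{FP}. Call a set of vertices a {\em
$k$-cut} if at most $k$ arcs enter it. They encode the $k$-cuts of an
acyclic tournament by integer partitions, apply the Hardy--Ramanujan
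estimate, and transfer the resulting bound to tournaments that have a
feedback arc set of size $k$. Their algorithm lists all $k$-cuts with
polynomial delay, by branching and computing maximum flows. It aborts
if the list exceeds the bound, and otherwise it finds a shortest path
through the listed cuts.

From~\cite{FP} we take the plan of counting $k$-cuts by comparing them
with the prefixes of an ordering. Of their algorithm we keep only the
shortest path computation. With suitable lengths, this computation
stays among the $k$-cuts by itself, so no listing and no flows are
needed. We bound the number of $k$-cuts in {\em every} tournament, so
there is no need to abort. And the count is direct, so it requires no
results on partitions.

The ingredients have precedents. Dynamic programming over subsets goes
back to~\cite{HK,Lawler}. The estimate in
Proposition~\ref{pro:count} is the generating function trick familiar
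from upper bounds on partition numbers. The inequality in
Lemma~\ref{lem:near} is known for the ordering by
degrees~\cite{BS,BCS}. As far as we recall, the version for optimal
orderings appears in work on learning to rank~\cite{BBBCLS}, and we
claim no novelty for it. What we add is the observation that these
ingredients are enough. As a byproduct we answer a question
of~\cite{FP} (see Section~\ref{sec:conclusions}).

\section{The algorithm}
\label{sec:algorithm}

In a linear ordering of the vertex set $V$, an arc is {\em backward}
if its head precedes its tail. The backward arcs form a feedback arc
set. Conversely, if we delete a feedback arc set and sort
topologically, only deleted arcs can be backward. So we look for an
{\em optimal} ordering, one with the fewest backward arcs. As $k = 0$
is just topological sorting, we assume that $k \ge 1$. Let $\cut(S)$
be the number of arcs from $V \setminus S$ to $S$.

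An acyclic tournament has one $0$-cut of each size, namely a prefix of
its topological ordering. We show that in any tournament, a $k$-cut is
close to a prefix of an optimal ordering. For the analysis only, name
the vertices $1, \dots, n$ according to an optimal ordering. Fix
$0 \le i \le n$, let $P = \{1, \dots, i\}$, and let
$$w(v) = |v - i - \tfrac12|$$
be the distance of $v$ from the end of this prefix. For
$X \subseteq V$ write $w(X) = \sum_{v \in X} w(v)$.

\begin{lemma}
\label{lem:near} If $S$ is a $k$-cut of size $i$, then its symmetric
difference with $P$ satisfies $w(S \triangle P) \le 2k$.
\end{lemma}

\begin{proof}
Move the vertices of $S$ to the front, preserving the order within $S$
and within $V \setminus S$. The number $m$ of pairs whose order is
reversed is the total distance that the vertices of $S$ travel. Since
$|S \setminus P| = |P \setminus S|$,
$$m = \sum_{v \in S} v - \sum_{v \in P} v
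    = \sum_{v \in S \setminus P} (v - i - \tfrac12)
    + \sum_{v \in P \setminus S} (i + \tfrac12 - v)
    = w(S \triangle P).$$
Each reversed pair is joined by an arc, which either becomes backward
or ceases to be backward. The arcs of the first kind enter $S$, so
there are at most $k$ of them. The original ordering was optimal, so
there are no more arcs of the second kind than of the first. Hence
$m \le 2k$.
\end{proof}

\begin{proposition}
\label{pro:count} Every tournament has at most $e^{4\sqrt{k}}$
$k$-cuts of size $i$.
\end{proposition}

\begin{proof}
The set $X = S \triangle P$ determines $S$, so by Lemma~\ref{lem:near}
it suffices to count the sets $X$ with $w(X) \le 2k$. Let
$t = \sqrt{k}$. Each of the numbers $\frac12, \frac32, \dots$ is the
value of $w$ on at most two vertices, and therefore
$$\sum_{v \in V} e^{-w(v)/t} \le 2\sum_{j \ge 0} e^{-(j + 1/2)/t}
  = \frac{1}{\sinh(1/(2t))} \le 2t.$$
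Using $1 + y \le e^y$, the number of sets $X$ with $w(X) \le 2k$ is at
most
$$\sum_{X \subseteq V} e^{(2k - w(X))/t}
  = e^{2t} \prod_{v \in V} \left(1 + e^{-w(v)/t}\right)
  \le e^{2t} \cdot e^{2t} = e^{4\sqrt{k}}.$$
\end{proof}

The algorithm searches a graph whose nodes are the subsets of $V$. For
every set $S$ and vertex $v \notin S$ there is a {\em step} from $S$
to $S \cup \{v\}$. Its length is the number of arcs from
$V \setminus S$ to $v$. A path from $\emptyset$ to $V$ places the
vertices one after another, and it pays for each backward arc exactly
once, when the head of that arc is placed. Thus these paths correspond
to the orderings, and the length of a path is the number of backward
arcs.

\begin{enumerate}

\item Run Dijkstra's algorithm from $\emptyset$, discarding paths of
length greater than $k$. Create a node only when a path that is not
discarded reaches it.

\item If $V$ is reached, output the backward arcs of the ordering
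given by a shortest path to $V$. Otherwise report that there is no
feedback arc set with at most $k$ arcs.

\end{enumerate}

The answer is correct by the correspondence above. As for the running
time, a path from $\emptyset$ to a set $S$ pays for every arc that
enters $S$, because the tail of such an arc is still unplaced when its
head is placed. So every node that is created is a $k$-cut, and by
Proposition~\ref{pro:count} there are at most $(n+1)e^{4\sqrt{k}}$ of
them. Each has at most $n$ outgoing steps. With the nodes kept in
balanced search trees, each step is handled in time $n^{O(1)}$. The
total time is $e^{4\sqrt{k}}n^{O(1)}$, and the proof of
Theorem~\ref{thm:main} is complete.

\section{Conclusions}
\label{sec:conclusions}

Does the simpler proof give anything more? A digraph is {\em
semi-complete} if it contains a spanning tournament. It has {\em
cutwidth} at most $k$ if, in some ordering, all prefixes are $k$-cuts.
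Fomin and Pilipczuk~\cite{FP} showed that a semi-complete digraph of
cutwidth at most $k$ has at most $2^{O(\sqrt{k \log k})}n$ $k$-cuts,
and asked whether the logarithm can be removed. It can, even without
the assumption on cutwidth: a $k$-cut of the digraph is a $k$-cut of a
spanning tournament, so Proposition~\ref{pro:count} applies. Searching
for a path from $\emptyset$ to $V$ through $k$-cuts therefore decides
in time $e^{4\sqrt{k}}n^{O(1)}$ whether the cutwidth is at most $k$.
Time $2^{o(\sqrt{k})}n^{O(1)}$ is impossible under the Exponential
Time Hypothesis~\cite{BPP}.

And what about the constant in the exponent? We chose the constant $4$
for brevity, whereas~\cite{FP} has $2\pi/\sqrt{3} \approx 3.63$. At
the price of one classical inequality, the same algorithm can be shown
to achieve $\pi\sqrt{2/3} \approx 2.57$. Let $d(v)$ be the indegree of
$v$. A set $S$ of size $i$ satisfies
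$$0 \le \cut(S) = \sum_{v \in S} d(v) - \binom{i}{2}
  = \frac{i^2}{2} + \sum_{v \in S} (d(v) - i + \tfrac12),$$
and $\cut(V) = 0$. So the indegree sequence is majorized by
$(0, \dots, n-1)$, and Karamata's inequality~\cite{HLP} gives
$\sum_v \varphi(d(v)) \le \sum_{v=1}^{n} \varphi(v-1)$ for every
convex $\varphi$. Take $t = \sqrt{6k}/\pi$, $x = e^{-1/t}$ and
$\varphi(y) = \ln(1 + x^{y - i + 1/2})$. Since $w(P) = i^2/2$,
\begin{align*}
\sum_{|S| = i} x^{\cut(S)}
  &\le x^{i^2/2} \prod_{v=1}^{n} \left(1 + x^{d(v) - i + 1/2}\right) \\
  &\le x^{i^2/2} \prod_{v=1}^{n} \left(1 + x^{v - i - 1/2}\right)
   = \prod_{v=1}^{n} \left(1 + x^{w(v)}\right).
\end{align*}
The function $\ln(1 + e^{-y/t})$ is positive and convex, so the
logarithm of the last product is at most
$2\int_0^\infty \ln(1 + e^{-y/t})\,dy = \pi^2 t/6$. Hence there are at
most $e^{k/t + \pi^2 t/6} = e^{\pi\sqrt{2k/3}}$ $k$-cuts of each size.

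\end{document}
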